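\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\XInv}{XInv}
\DeclareMathOperator{\LCA}{LCA}
\DeclareMathOperator{\Sum}{sum}
\newcommand{\E}{\mathbb{E}}

\title{Elementary Lower Bounds for Inversion Minimization on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many comparisons does it take to find out how close to sorted the leaves of a tree can be brought by reordering the children of its nodes? Hu, van Melkebeek, and Morgan proved that every binary tree with $n$ leaves requires $\log_2(n!)-O(\log n)$ comparisons. Their proof rests on a long Fourier-analytic estimate for the distribution of the Mann--Whitney statistic.

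We give a short, self-contained counting proof, with the explicit bound $\log_2(n!)-64\log_2 n$. It has three steps:
\begin{itemize}
\item[(i)] Greedy topological sorting turns sensitivity into a lower bound on decision tree size. This also removes a factor of $n$ from the known inequality.
\item[(ii)] Exchanging two items of adjacent ranks changes the answer unless the two orderings at their lowest common ancestor are nearly tied.
\item[(iii)] Near ties are rare. Pairing up ranks reduces this to the standard estimate for middle binomial coefficients.
\end{itemize}
We also include short proofs of the same authors' bounds for general trees, for trees with parity restrictions, and for counting cross inversions.
\end{abstract}

\section{Overview}\label{sec:overview}

A hierarchical classification can be drawn in many ways, since the children of each node may be listed in any order. Suppose that the classified items also come with a ranking. Degerman~\cite{Deg82} proposed to measure the agreement between the two structures by looking for the drawing that puts the fewest pairs out of order.

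\begin{definition}[ranking, inversion minimization, $\Pi_T$]
A \emph{ranking} of an $n$-element set $X$ is a bijection $\rho:X\to[n]$. For rankings $\rho$ and $\sigma$, let $\Inv_\rho(\sigma)$ count the unordered pairs on whose order they disagree. Let $T$ be a rooted tree with leaf set $X$. An \emph{ordering} of $T$ arranges the children of every node from left to right, and we identify it with the resulting ranking $\sigma$ of the leaves. \emph{Inversion minimization on $T$} is the problem of computing
\[ \Pi_T(\rho)\doteq\min_\sigma\Inv_\rho(\sigma), \]
where $\sigma$ ranges over the orderings of $T$. We write $L(v)$ for the set of leaves in the subtree rooted at $v$. The \emph{degree} of $T$ is the largest number of children of a node.
\end{definition}

\begin{definition}[cross inversions, $\XInv$]
For disjoint $A,B\subseteq X$, let $\XInv_\rho(A,B)$ count the pairs $(x,y)\in A\times B$ with $\rho(x)>\rho(y)$.
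\end{definition}

For example, the \emph{Mann--Whitney tree} has a root with two children, one the parent of the leaves in $A$ and the other the parent of those in $B$. Here $\Pi_T(\rho)$ is the smaller of $\XInv_\rho(A,B)$ and $\XInv_\rho(B,A)$, which is the test statistic of~\cite{MW47}.

\paragraph{Query complexity.}
The tree is fixed, and an algorithm learns about $\rho$ only by asking which of two items has the lower rank.

\begin{definition}[trace, cell, $D(\cdot)$, $Q(\cdot)$]
Let $\Pi$ be a function on the rankings of $X$. The \emph{trace} of a deterministic algorithm on an input records the comparisons made and their outcomes. The \emph{cell} of a trace is the set of inputs that produce it, or equivalently, the set of rankings consistent with its outcomes. Among algorithms for $\Pi$, the least number of traces is $D(\Pi)$, and the least worst-case number of comparisons is $Q(\Pi)$.
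\end{definition}

The function $\Pi$ is constant on each cell, and $Q(\Pi)\ge\log_2D(\Pi)$. For sorting this gives the familiar bound $\log_2(n!)$.

\paragraph{Results.}
Hu, van Melkebeek, and Morgan~\cite{HvMM24} showed that almost the same bound holds for every binary tree. Our main contribution is a simpler proof of their theorem.

\begin{theorem}[binary trees]\label{thm:binary}
If $T$ is a binary tree with $n$ leaves, then $Q(\Pi_T)\ge\log_2(n!)-64\log_2n$.
\end{theorem}

They state three further lower bounds alongside this one. We prove those at full strength as well.

\begin{theorem}[general trees]\label{thm:general}
If $T$ has $n$ leaves and a node $v$ with $|L(v)|=\ell$, then $Q(\Pi_T)\ge\log_2\Gamma\bigl(\frac{\ell(n-\ell)}{n}+1\bigr)$. If $T$ has degree $k$, then $Q(\Pi_T)\ge\log_2\Gamma\bigl(\frac{kn}{(k+1)^2}+1\bigr)$.
\end{theorem}

\begin{theorem}[restricted classes]\label{thm:special}
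Let $T$ have $n\ge2$ leaves, with at most $k$ leaf children per node. Suppose that at most one node has an odd number of leaf children, and that no proper ancestor of such a node has a leaf child. Then $Q(\Pi_T)\ge\log_2(n!)-(k-1)\log_2k$.
\end{theorem}

\begin{theorem}[counting cross inversions]\label{thm:MW}
Let $X=A\sqcup B$ with $|A|=a$, $|B|=b$, and $2\le a\le b$. Computing $\XInv_\rho(A,B)$ takes at least $(b-1)\log_2(a+1)=\Omega((a+b)\log a)$ comparisons. So does inversion minimization on the Mann--Whitney tree.
\end{theorem}

\paragraph{Sensitivity.}
We keep the overall strategy of~\cite{HvMM24}, which is to show that most small changes to the input change the output. From now on, $x_1,\dots,x_n$ lists the items by increasing rank under $\rho$, and random rankings are uniform.

\begin{definition}[swap, sensitivity, $s(\cdot)$]
For $r\in[n-1]$, the \emph{swap at $r$} exchanges the ranks of $x_r$ and $x_{r+1}$. It is \emph{sensitive} at $\rho$ if it changes the value of $\Pi$. We write $s(\Pi,\rho)$ for the number of sensitive swaps at $\rho$, and $s(\Pi)\doteq\E[s(\Pi,\rho)]$.
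\end{definition}

\begin{lemma}[Sensitivity Lemma]\label{lem:sens}
Every $\Pi$ satisfies $D(\Pi)\ge\E[(s(\Pi,\rho)+1)!]\ge\Gamma(s(\Pi)+2)$.
\end{lemma}

The version in~\cite{HvMM24} reads $D(\Pi)\ge\Gamma(s(\Pi)+2)/n$. It is proved by encoding runs of topological sort, one value of the sensitivity at a time, and combining the counts with weights. We use their encoding idea in reverse, counting the priority orders that lead to a given run. This needs no weights and loses no factor of $n$.

\paragraph{Cross-inversion distribution.}
Most of the work in the original proof of Theorem~\ref{thm:binary} goes into the following estimate, which appears there in the form $O(1/\sqrt{ab(a+b)})$.

\begin{lemma}[maximum probability]\label{lem:anti}
Let $A$ and $B$ be disjoint sets of sizes $1\le a\le b$, and let $\rho$ be a random ranking of $A\sqcup B$. For every $t$,
\[ \Pr[\XInv_\rho(A,B)=t]\le\frac{4}{(b+1)\sqrt a}. \]
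\end{lemma}

Asymptotic results for restricted ranges of $a$ and $b$ go back to~\cite{Tak86,SZ16,MPP20}. The uniform bound in~\cite{HvMM24} comes from integrating the characteristic function over four regions, with Hall's theorem used to match up its trigonometric factors. Berger, Berkowitz, Devlin, and Vu~\cite{BBDV26} obtain the same order of magnitude, more generally, for the sum of a random fixed-size subset of any finite set of reals. Their proof relies on Rogozin's inequality and an inverse Littlewood--Offord theorem.

Our proof is a direct count that uses none of these tools. Two of its ideas have precedents. Setting one summand aside, so that a point probability becomes an interval probability, is a step in the treatment of sampling with replacement in~\cite{BBDV26}. Exchanging elements within disjoint pairs is a standard way to reach the setting of Erd\H{o}s's middle-layer bound~\cite{Erd45}; see~\cite{HPZ26} for a recent use. Ordinarily one must then show that enough pairs contribute. We avoid that step by observing that all the middle layers together form a single family whose size is known exactly.

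We also apply the lemma differently. The analysis in~\cite{HvMM24} conditions on two leaves having adjacent ranks. This alters the distribution of cross inversions and leads to a case distinction. We first expose the relative order within a subtree and only then ask which ranks are adjacent, so Lemma~\ref{lem:anti} applies as it stands.

\paragraph{Organization.}
The proofs can be read along the following routes.
\begin{itemize}
\item Theorem~\ref{thm:binary}: Sections~\ref{sec:sens}, \ref{sec:binary}, and~\ref{sec:cross}.
\item Theorem~\ref{thm:general}: Sections~\ref{sec:sens} and~\ref{sec:general}.
\item Theorems~\ref{thm:special} and~\ref{thm:MW}: Section~\ref{sec:conn}.
\end{itemize}

\section{Sensitivity Lemma}\label{sec:sens}

In this section we show that a single cell cannot contain many rankings of high sensitivity.

\begin{proof}[Proof of Lemma~\ref{lem:sens}]
Fix a trace of an algorithm for $\Pi$, and let $R$ be its cell. Draw an arc $x\to y$ whenever the trace compares $x$ with $y$ and finds $x$ lower. Each of the $n!$ priority orders on $X$ determines a ranking by the following rule: among the remaining items that have no incoming arc from a remaining item, remove the one of highest priority and give it the next rank.

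Let $\rho\in R$. Call $x_j$ \emph{pinned} if $j=1$ or the swap at $j-1$ is sensitive. In the latter case the arc $x_{j-1}\to x_j$ is present, because otherwise the swapped ranking would also lie in $R$.

Give the $s(\Pi,\rho)+1$ pinned items the highest priorities, in any order, and let the other items follow in the order of $\rho$. We claim that the rule produces $\rho$. Suppose it has removed $x_1,\dots,x_{r-1}$. Then $x_r$ is eligible, since $\rho$ respects all arcs. An item $x_j$ with $j>r$ is either pinned, and hence blocked by $x_{j-1}$, or not pinned, and hence of lower priority than $x_r$. So $x_r$ is removed next.

Thus at least $(s(\Pi,\rho)+1)!$ priority orders produce $\rho$, and
\[ \sum_{\rho\in R}(s(\Pi,\rho)+1)!\le n!. \]
Summing over the cells and dividing by $n!$ gives the first inequality. The second follows from the convexity of $\Gamma$.
\end{proof}

\section{Sensitivity Approach for General Trees}\label{sec:general}

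The sensitivity estimate in this section is that of~\cite{HvMM24}. Combined with Lemma~\ref{lem:sens}, it gives the stated bound with no additive loss of $\log_2 n$.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\sigma$ be an optimal ordering for $\rho$. If $\sigma(x_r)>\sigma(x_{r+1})$, then the swap at $r$ lowers the cost of $\sigma$, so it is sensitive.

Call $r\in[n-1]$ an \emph{exit} if $x_r\in L(v)$ and $x_{r+1}\notin L(v)$, and let $Y$ be the number of exits. The set $L(v)$ is contiguous under $\sigma$. Hence, for successive exits $r<r'$, the sequence $\sigma(x_r),\dots,\sigma(x_{r'})$ is not increasing, and one of the swaps at $r,\dots,r'-1$ is sensitive. It follows that $s(\Pi_T,\rho)+1\ge Y$. Each $r$ is an exit with probability $\frac{\ell(n-\ell)}{n(n-1)}$, so Lemma~\ref{lem:sens} and convexity give
\[ D(\Pi_T)\ge\E[Y!]\ge\Gamma\Bigl(\frac{\ell(n-\ell)}{n}+1\Bigr). \]

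For the second statement we may assume $n\ge2$. Descend from the root, always to a child with the most leaves, until the number $\ell$ of leaves is at most $\frac{kn}{k+1}$. Then $\ell\ge\frac{n}{k+1}$, so $\frac{\ell(n-\ell)}{n}\ge\frac{kn}{(k+1)^2}$. This suffices because $D(\Pi_T)\ge1$ and $\max(1,\Gamma(z+1))$ is nondecreasing for $z\ge0$.
\end{proof}

\section{Sensitivity Approach for Binary Trees}\label{sec:binary}

We now show that, on average, only a constant number of swaps are insensitive when $T$ is binary.

\begin{lemma}[average sensitivity]\label{lem:binary}
If $T$ is a binary tree with $n$ leaves, then $s(\Pi_T)\ge(n-1)-64$.
\end{lemma}

\begin{proof}
Contracting nodes with a single child does not change $\Pi_T$, so assume there are none. For an internal node $v$, let $A_v$ and $B_v$ be the leaf sets of its children, of sizes $a_v\le b_v$, and let $y_v\doteq\XInv_\rho(A_v,B_v)$. The left-to-right order of two leaves is decided at their lowest common ancestor (LCA). The nodes can therefore be optimized separately~\cite{Deg82}:
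\[ \Pi_T(\rho)=\sum_v\min(y_v,\;a_vb_v-y_v). \]
The swap at $r$ changes $y_v$ by $\pm1$ for $v=\LCA(x_r,x_{r+1})$ and affects no other term. It can thus be insensitive only if $y_v=(a_vb_v\pm1)/2$, in which case we call $v$ \emph{nearly tied}.

Fix $v$, put $m\doteq a_v+b_v$, and let $Z_v$ count the insensitive swaps whose two items have LCA $v$. Expose the relative order of $L(v)$ under $\rho$. This determines whether $v$ is nearly tied, which by Lemma~\ref{lem:anti} happens with probability at most $8/(b_v\sqrt{a_v})$. A swap counted by $Z_v$ exchanges two neighbors in the exposed order, one of which lies in $A_v$. There are at most $2a_v$ such pairs.

Given the exposed order, $\rho(L(v))$ is still a uniform $m$-subset of $[n]$. For each $j$, its $j$th and $(j+1)$st smallest elements are consecutive integers with probability $\binom{n-1}{m-1}/\binom nm=m/n$, as one sees by merging the two into one. Since $m\le2b_v$,
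\begin{equation}\label{eq:node}
\E[Z_v]\le\frac{8}{b_v\sqrt{a_v}}\cdot2a_v\cdot\frac{2b_v}{n}=\frac{32\sqrt{a_v}}{n}.
\end{equation}

It remains to sum over $v$. For $1\le a\le b$ we have $\sqrt{a+b}-\sqrt b\le a/(2\sqrt b)\le\sqrt a/2$. Hence
\begin{equation}\label{eq:sum}
\sum_v\sqrt{a_v}\le2\sum_v\Bigl(\sqrt{a_v}+\sqrt{b_v}-\sqrt{a_v+b_v}\Bigr)=2(n-\sqrt n),
\end{equation}
where the second sum telescopes, leaving $1$ for each leaf and $-\sqrt n$ for the root. By \eqref{eq:node} and \eqref{eq:sum}, the expected number of insensitive swaps is at most $64$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
For $n\le64$ the claimed bound is at most zero. For $n\ge65$, Lemmas~\ref{lem:sens} and~\ref{lem:binary} give $D(\Pi_T)\ge(n-64)!\ge n!/n^{64}$.
\end{proof}

\section{Connectivity Approach}\label{sec:conn}

This section is not needed for Theorem~\ref{thm:binary}. As in~\cite{HvMM24}, the two remaining theorems come from the following standard property of linear extensions.

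\begin{fact}[cells are connected]\label{fact:conn}
Any two rankings in the same cell are joined by a sequence of insensitive swaps.
\end{fact}

\begin{proof}
If $\rho\ne\rho'$ share a cell, then $\rho'(x_r)>\rho'(x_{r+1})$ for some $r$. The common trace cannot compare these two items. The swap at $r$ therefore keeps $\rho$ in the cell, and it lowers $\Inv_\rho(\rho')$. Repeat until the rankings agree.
\end{proof}

\subsection{Restricted classes}

We use the parity idea of~\cite{HvMM24}, applied to the whole tree at once.

\begin{claim}\label{claim:parity}
Under the hypotheses of Theorem~\ref{thm:special}, every swap of two leaves that are not siblings is sensitive.
\end{claim}

\begin{proof}
Let $u$ and $u'$ be siblings with $u$ internal. If $|L(u)|$ is odd, then the subtree of $u$ contains the node with an odd number of leaf children. In that case $u'$ is internal as well, and $|L(u')|$ is even. So $|L(u)|\cdot|L(u')|$ is always even.

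Let $\rho'$ arise from $\rho$ by a swap of non-siblings, and let $\sigma$ and $\sigma'$ be optimal for $\rho$ and $\rho'$, respectively. An optimal ordering lists sibling leaves by increasing rank, since exchanging an inverted pair in a list lowers its number of inversions. Hence $\sigma$ and $\sigma'$ agree on all pairs of sibling leaves. The pairs on which they disagree then form a disjoint union of sets $L(u)\times L(u')$ as above, so their number is even. We conclude that
\[ \Pi_T(\rho)=\Inv_\rho(\sigma)\equiv\Inv_\rho(\sigma')\equiv\Inv_{\rho'}(\sigma')+1=\Pi_T(\rho')+1\pmod2. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:special}]
Cut $x_1,\dots,x_n$ into maximal runs of siblings, of lengths $n_j\le k$. By Fact~\ref{fact:conn} and Claim~\ref{claim:parity}, every ranking in the cell of $\rho$ arises by permuting items within runs. The cell thus has size at most $\prod_jn_j!\le k^Z$, where $Z\doteq\sum_j(n_j-1)$ counts the $r$ for which $x_r$ and $x_{r+1}$ are siblings. Each $r$ is counted with probability at most $\frac{k-1}{n-1}$, so $\E[Z]\le k-1$. The number of cells is the sum over $\rho$ of the reciprocal of the size of its cell. By convexity,
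\[ D(\Pi_T)\ge n!\cdot\E[k^{-Z}]\ge n!/k^{k-1}. \qedhere \]
\end{proof}

\subsection{Counting cross inversions}

\begin{proof}[Proof of Theorem~\ref{thm:MW}]
The \emph{profile} of $\rho$ is the map $f:B\to\{0,\dots,a\}$ that gives the number of items of $A$ ranked above each item of $B$. Every such map occurs, and its values sum to $\XInv_\rho(A,B)$. Call $f$ \emph{good} if this sum differs from $(ab\pm1)/2$. Once $b-1$ values are chosen, at most two choices for the last one fail, so at least $(a-1)(a+1)^{b-1}$ profiles are good.

At a ranking with a good profile, every swap between $A$ and $B$ is sensitive for both problems. All other swaps preserve the profile. By Fact~\ref{fact:conn}, rankings with distinct good profiles lie in distinct cells, so there are at least $(a+1)^{b-1}$ cells.
\end{proof}

\section{Cross-Inversion Distribution}\label{sec:cross}

It remains to prove Lemma~\ref{lem:anti}. The only estimate we need is the usual one for middle binomial coefficients.

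\begin{fact}\label{fact:middle}
For $N\ge0$, the number $c_N\doteq2^{-N}\binom{N}{\lfloor N/2\rfloor}$ satisfies $\frac1{\sqrt{2(N+1)}}\le c_N\le\frac1{\sqrt{N+1}}$.
\end{fact}

\begin{proof}
We have $c_0=1$ and $c_{2j-1}=c_{2j}=\frac{2j-1}{2j}c_{2j-2}$. It follows that $(2j+1)c_{2j}^2$ decreases from the value $1$ at $j=0$, and $4jc_{2j}^2$ increases from the value $1$ at $j=1$.
\end{proof}

Write $\Sum(S)$ for the sum of the elements of $S$. The key step compares the event that $\Sum(S)$ lies in a short interval with the event that $S$ is evenly divided between the two halves of the ground set.

\begin{claim}[pairing]\label{claim:pair}
Let $S$ be a uniform $k$-subset of $[m]$, let $h\doteq\lfloor m/2\rfloor$, and let $I$ consist of $m$ consecutive integers. Then
\[ \Pr[\Sum(S)\in I]\;\le\;2\Pr\bigl[\,|S\cap[h]|=\lfloor k/2\rfloor\,\bigr]\;\le\;\frac{2c_kc_{m-k}}{c_m}. \]
\end{claim}

\begin{proof}
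Let $d\doteq\lceil m/2\rceil$ and pair each $i\in[h]$ with $i+d$. If $m$ is odd, $d$ stays unpaired. Put two $k$-subsets in the same class if they differ only by exchanges within pairs. It suffices to prove the first inequality within each class.

The sets in a class share $p$ full pairs, $q$ pairs from which they take exactly one element, and $e\in\{0,1\}$ unpaired elements, where $k=2p+q+e$. Let \emph{layer $j$} consist of the $\binom qj$ sets that take the lower element from exactly $j$ of those $q$ pairs. The sum is constant on each layer and drops by $d\ge m/2$ from one layer to the next. The event $\Sum(S)\in I$ therefore consists of at most two layers. The event $|S\cap[h]|=\lfloor k/2\rfloor$ is exactly the layer
\[ j=\lfloor k/2\rfloor-p=\lfloor(q+e)/2\rfloor\in\bigl\{\lfloor q/2\rfloor,\lceil q/2\rceil\bigr\}, \]
which is a largest one. This proves the first inequality.

For the second, note that the size of the intersection has the same distribution if we fix the $k$-set and choose the $h$-set at random instead. Thus
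\[ \Pr\bigl[\,|S\cap[h]|=\lfloor k/2\rfloor\,\bigr]
=\frac{\binom{k}{\lfloor k/2\rfloor}\binom{m-k}{h-\lfloor k/2\rfloor}}{\binom mh}\le\frac{c_kc_{m-k}}{c_m}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:anti}]
We may assume that $t$ is an integer. Let $m\doteq a+b$. If the $i$th lowest item of $A$ has rank $r$, then it lies above $r-i$ items of $B$. Hence $\XInv_\rho(A,B)=t$ if and only if the uniform $a$-subset $\rho(A)$ of $[m]$ has sum $w\doteq t+\binom{a+1}2$.

Generate this subset by choosing a uniform $(a-1)$-subset $S$ and then adding one of the other $b+1$ elements uniformly at random. At most one choice of the last element gives the sum $w$, and none does unless $\Sum(S)\in\{w-m,\dots,w-1\}$. By Claim~\ref{claim:pair}, Fact~\ref{fact:middle}, and $a\le b$,
\[ \Pr[\XInv_\rho(A,B)=t]\le\frac1{b+1}\cdot\frac{2c_{a-1}c_{b+1}}{c_{a+b}}
\le\frac2{b+1}\sqrt{\frac{2(a+b+1)}{a(b+2)}}\le\frac4{(b+1)\sqrt a}. \qedhere \]
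\end{proof}

\end{document}
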